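\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{On the Milnor Number Threshold for GIT Stability of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large the Milnor number of an isolated singularity must be in order to destabilize a hypersurface of degree $d$ in $\PP^n$. We find the exact threshold for all Fano and Calabi--Yau hypersurfaces, and whenever $n+1$ divides $d$. In the remaining degrees we determine it asymptotically, including a correction term of fractional order $d^{n(n-1)/(n+1)}$. We also give asymptotically sharp stability criteria in terms of the geometric genus and the modality.
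\end{abstract}
\maketitle

\section{Introduction}

Mumford proved that a smooth hypersurface of degree $d\geq 3$ in $\PP^n$ is stable \cite[Prop.~4.2]{MFK}. To understand the GIT compactification of the moduli of such hypersurfaces, one needs to know which singularities preserve stability. Gallardo \cite{Gal} answered this for normal quintic surfaces, starting from a computer enumeration of the critical one-parameter subgroups. He showed that such a surface is stable if its singularities have Milnor number less than $22$, or modality less than $5$, or geometric genus at most $1$. We obtain criteria of these three kinds in every dimension and in unbounded degree, without any enumeration.

\subsection{Brief Description of the Results}
Let $n\geq2$ and $d\geq3$, and put
$$
m=\frac{nd}{n+1}.
$$
Let $\mu(n,d)$ be the largest integer with the following property: a hypersurface of degree $d$ in $\PP^n$ is stable whenever all its singularities are isolated with Milnor number less than $\mu(n,d)$.

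We construct an explicit number $B(n,d)\geq(m-1)^n$ such that, for all $n$ and $d$,
$$
B(n,d)\leq\mu(n,d)<\frac{\lfloor m\rfloor}{\lfloor m\rfloor-1}\,B(n,d)
$$
(see Theorem \ref{thm:main}). For quintic surfaces $B(3,5)\approx21.17$, which gives Gallardo's number $22$. The lower bound is attained in exactly two ranges, where it reads
$$
\mu(n,d)=
\begin{cases}
(d-2)^{d-1}(d-1)^{n+1-d} & \text{if } d\leq n+1,\\[2pt]
(m-1)^n & \text{if $n+1$ divides $d$.}
\end{cases}
$$
Thus the threshold is $2^{n-2}$ for cubics, $24$ for quartic threefolds, and $81$ for quintic threefolds. For $d\geq4$ in these ranges we also identify the non-stable hypersurfaces that lie on the threshold (see Corollary \ref{cor:equality}).

One might expect a similar formula for each residue of $d$ modulo $n+1$. We show that, on the contrary, $\mu(n,d)$ is not eventually a quasi-polynomial in $d$. If $n$ is fixed and $d/(n+1)$ has fractional part $\rho\neq0$, then
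$$
\mu(n,d)=(m-1)^n+\big(c_n(\rho)+o(1)\big)\,m^{n(n-1)/(n+1)},
$$
where $c_n(\rho)>0$ is the value of an explicit finite-dimensional minimization problem (see Theorem \ref{thm:asym}). For surfaces this becomes
$$
\mu(3,d)=\Big(\frac{3d}{4}-1\Big)^3+\big(c+o(1)\big)\Big(\frac{3d}{4}\Big)^{3/2},
$$
with $c=1/4$, $c\approx0.375$ and $c\approx0.140$ for $d\equiv1,2$ and $3 \pmod 4$, respectively (see Proposition \ref{prop:constants}). We do not obtain an exact formula in these degrees.

For $n\geq3$ and $d\geq n+2$, isolated singularities of geometric genus at most $\binom{m-1}{n}$ preserve stability, while genus $\binom{\lceil m\rceil}{n}$ can destroy it (see Theorem \ref{thm:genus}). The threshold for the modality is $(1-1/n!)m^n+O(m^{n-1})$ (see Proposition \ref{prop:modality}). We prove these two criteria sharp only to leading order, and for quintic surfaces they are weaker than those of \cite{Gal}. Finally, sectional Milnor numbers give a criterion that allows non-isolated singularities (see Proposition \ref{prop:sections}).

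\subsection{Organization}
Section \ref{sec:git} turns the failure of stability into a linear program at one singular point. Section \ref{sec:milnor} uses the dual program to bound the Milnor number. Section \ref{sec:asym} treats the remaining degrees by estimating the volume of an integer hull. The genus and the modality are the subject of Section \ref{sec:other}, and non-isolated singularities of Section \ref{sec:nonisolated}.

\subsection{Related Work}
Individual values of $\mu(n,d)$ can be read off from explicit GIT classifications. Examples are quartic surfaces \cite{Sha}, cubic threefolds \cite{All}, cubic fourfolds \cite{Laz} and quintic surfaces \cite{Gal}. For general $n$ and $d$, Mordant \cite{Mor} and He \cite{He} give criteria in terms of multiplicities, tangent cones and Hessian ranks. Park \cite{Par} proves stability when the minimal exponent exceeds $(n+1)/d$, extending the log canonical threshold criterion of \cite{Hac,KL,Lee}. Shibata \cite{Shi} shows that this value is attained on every component of the strictly semi-stable locus.

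The closest local result that we know is due to Svoray \cite{Svo}. He conjectures a bound for $F$-pure thresholds whose characteristic zero counterpart is $\operatorname{lct}\geq\min\{1,n/(1+\mu^{1/n})\}$. The cases he proves include plane curves and semi-quasi-homogeneous singularities. For $d>n+1$, this inequality and the log canonical threshold criterion would give $\mu(n,d)\geq(m-1)^n$, so for plane curves that weaker bound is essentially known. We do not need the conjecture, because a destabilizing subgroup provides monomial weights.

We use the weighted bound for Milnor numbers of Furuya and Tomari \cite{FT}, Kouchnirenko's formula \cite{Kou}, and Gomory's mixed integer cut \cite{Gom}. The exponent $n(n-1)/(n+1)$ also occurs in the work of B\'ar\'any and Larman \cite{BL} on the integer hull of a ball.

\subsection{Notation}
The base field is $\CC$. A hypersurface $X\subset\PP^n$ of degree $d$ has equation $F(x_0,\dots,x_n)$, and $f=F(1,x_1,\dots,x_n)$ is its affine equation at $p_0=[1:0:\dots:0]$. \emph{Non-stable} means not stable, and \emph{unstable} means not semi-stable, for the action of $\operatorname{SL}(n+1,\CC)$.

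The set of exponents occurring in a polynomial $f$ is $\Xi_f$, and $\mu(f)$ is the Milnor number at the origin. For a vector $w$ with non-negative entries, $|w|$ is the sum of the entries. The indicator vector of a set $Z$ of indices is $\one_Z$. For real $z$ we write $z^\pm=\max\{\pm z,0\}$ and $\binom zn=z(z-1)\cdots(z-n+1)/n!$.

\section{Geometric Invariant Theory Analysis}\label{sec:git}

We use the Hilbert--Mumford criterion \cite[Th.~2.1]{MFK} in the following form. The hypersurface $X$ is non-stable (resp.\ unstable) if and only if, in some coordinate system, there is a non-zero $\lambda\in\QQ^{n+1}$ with $\sum\lambda_i=0$ and $\lambda\cdot k\geq0$ (resp.\ $>0$) for all $k\in\Xi_F$.

Let $f$ be a non-zero polynomial in $n$ variables with $f(0)=0$. We call $w\in\RR^n_{\geq0}$ \emph{admissible} for $f$ if $w\cdot k\geq1$ for all $k\in\Xi_f$, and we set
$$
\sigma(f)=\min\{\,|w| : w\text{ is admissible for }f\,\}.
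$$
This is the reciprocal of the Newton distance of $f$, and it depends on the coordinates. The minimum is attained at a rational vector.

The point singled out by a destabilizing subgroup may be a smooth point of $X$; this difficulty also arises in \cite{He,Par}. We avoid it by optimizing the subgroup first.

\begin{prop}\label{prop:local}
If $X$ is non-stable (resp.\ unstable), then there is a coordinate system in which $p_0$ is a singular point of $X$ and $\sigma(f)\leq(n+1)/d$ (resp.\ $\sigma(f)<(n+1)/d$). Conversely, if $p_0\in X$ and $\sigma(f)\leq(n+1)/d$, then $X$ is non-stable.
\end{prop}

\begin{proof}
Take coordinates and $\lambda$ as in the Hilbert--Mumford criterion. We minimize $|u|$ on
$$
U=\{u\in\RR_{\geq0}^{n+1} : u\cdot k\geq1\text{ for all }k\in\Xi_F\}.
$$
Let $e=(1/d,\dots,1/d)$. For small $\varepsilon>0$ the vector $e+\varepsilon\lambda$ lies in $U$, so the minimum is at most $(n+1)/d$. In the unstable case this vector can be scaled down within $U$, so the minimum is smaller. In either case there is a minimizer $u\neq e$.

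For $t\geq1$, the vector $e+t(u-e)$ satisfies the constraints indexed by $\Xi_F$, and its entries add up to at most $|u|$. Moreover $u-e$ has a negative entry. Increasing $t$, we may therefore assume that $Z=\{i : u_i=0\}$ is non-empty.

Put $T=\{i : u_i\geq1\}$. If a monomial of $F$ has weight exactly $1$ and contains $x_i$ with $i\in T$, then it is $x_i$ times a monomial of degree $d-1$ in the variables indexed by $Z$. Hence
$$
u+\varepsilon\one_Z-(d-1)\varepsilon\one_T\in U
$$
for small $\varepsilon>0$. Minimality gives $\#Z\geq(d-1)\#T$. Since $d\geq3$ and $Z\neq\emptyset$, we get $\#T<\#Z$.

Let $\Lambda\cong\PP^{\#Z-1}$ be defined by $x_i=0$ for $i\notin Z$. For $i\notin T$, every monomial of $\partial_iF$ has weight at least $1-u_i>0$, so $\partial_iF$ vanishes on $\Lambda$. The other $\#T\leq\dim\Lambda$ partial derivatives have a common zero on $\Lambda$, and this is a singular point of $X$. A linear substitution among the variables of weight zero preserves weights. After such a substitution and a relabelling, the singular point is $p_0$ and $u_0=0$. Then $(u_1,\dots,u_n)$ is admissible for $f$.

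For the converse, let $w$ be a rational minimizer for $f$ and put $\lambda=(0,w)-\frac{|w|}{n+1}(1,\dots,1)$. Then $\lambda\neq0$, $\sum\lambda_i=0$, and $\lambda\cdot k\geq1-d|w|/(n+1)\geq0$ for all $k\in\Xi_F$.
\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that $f(0)=0$ and that the origin is an isolated critical point of $f$. Then there are an admissible rational vector $w\in(0,1)^n$ with $|w|=\sigma(f)$, a subset $K\subset\{k\in\Xi_f : w\cdot k=1\}$, and numbers $c_k>0$ such that
\begin{equation}\label{eq:dual}
\sum_{k\in K}c_k\,k=(1,\dots,1).
\end{equation}
\end{lemma}

\begin{proof}
Take a rational minimizer $w$, and put $Z=\{i : w_i=0\}$ and $T=\{i : w_i\geq1\}$. As above, the $\partial_if$ with $i\notin T$ vanish on the coordinate subspace $\CC^Z$. The critical point is isolated, so $\#T\geq\#Z$.

Every monomial of $f$ has degree at least $2$. If it has weight $1$ and contains a variable indexed by $T$, it is that variable times a non-constant monomial in the variables indexed by $Z$. Therefore $w+\varepsilon(\one_Z-\one_T)$ is again a minimizer for small rational $\varepsilon>0$, and we may assume that all $w_i$ are positive.

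Now \eqref{eq:dual} is linear programming duality with complementary slackness. It shows that each variable occurs in a monomial of weight $1$ and degree at least $2$. Hence $w_i<1$ for all $i$.
\end{proof}

The next bound is known \cite{FT}. We recall the short argument.

\begin{lemma}\label{lem:bezout}
Let $f$ be as in Lemma \ref{lem:dual}, and let $w\in(0,1)^n$ be rational and admissible. Then $\mu(f)\geq\prod_i(1/w_i-1)$. Equality holds if and only if the part $f_w$ of $f$ of weight $1$ has an isolated critical point.
\end{lemma}

\begin{proof}
Choose a positive integer $N$ with $Nw\in\ZZ^n$, and substitute $x_i=y_i^{Nw_i}$ in the partial derivatives of $f$. The resulting functions have intersection number $\mu(f)\prod Nw_i$ at the origin. The $i$-th one has order at least $N(1-w_i)$, and its part of that degree comes from $\partial_if_w$. An intersection number of $n$ hypersurfaces is at least the product of their multiplicities, with equality exactly when the projectivized tangent cones have no common point \cite[Cor.~12.4]{Ful}.
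\end{proof}

All our examples come from one construction. For $a\in\RR_{>0}^n$ put
$$
H_a=\Big\{x\in\RR^n_{\geq0} : \sum x_i/a_i\geq1\Big\},
$$
and let $V_a$ be the space of polynomials of degree at most $d$ with exponents in $H_a$.

\begin{lemma}\label{lem:examples}
If $1<a_i\leq d$ for all $i$, then a general $f_a\in V_a$ defines a hypersurface $X_a$ of degree $d$ whose only singular point is $p_0$. If also $\sum1/a_i\leq(n+1)/d$, then $X_a$ is non-stable.
\end{lemma}

\begin{proof}
The space $V_a$ contains all monomials of degree $d$ and none of degree at most $1$. So $p_0$ is singular, and it is the only base point of the linear system. Apply Bertini's theorem and Proposition \ref{prop:local}.
\end{proof}

\section{Milnor Numbers and GIT Stability}\label{sec:milnor}

The function $g(t)=\log(1/t-1)$ has $g''(t)=t^{-2}-(1-t)^{-2}$, so it is strictly convex on $(0,1/2]$. Let $\psi\colon(0,1/2]\to\RR$ be its piecewise linear interpolation at the points $1/2,1/3,1/4,\dots$. Thus $\psi(1/r)=\log(r-1)$ for every integer $r\geq2$. The function $\psi$ is convex and strictly decreasing, and $\psi\geq g$.

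\begin{prop}\label{prop:ineq}
Let $f$ be a polynomial in $n\geq1$ variables with $f(0)=0$ and an isolated critical point at the origin. Then $\sigma(f)\leq n/2$ and
$$
\log\mu(f)\geq n\,\psi\big(\sigma(f)/n\big).
$$
\end{prop}

\begin{proof}
Take $w$, $K$ and $c_k$ from Lemma \ref{lem:dual}. Pairing \eqref{eq:dual} with $(1,\dots,1)$ and with $w$ gives
$$
\sum c_k|k|=n,\qquad\sum c_k=\sigma(f).
$$
Since $|k|\geq2$, we have $\sigma(f)\leq n/2$.

Let $t_1,\dots,t_r$ be positive numbers with sum $1$, where $r\geq2$. The inequality of arithmetic and geometric means gives $1-t_i\geq(r-1)\prod_{l\neq i}t_l^{1/(r-1)}$. Multiplying over $i$, we obtain
\begin{equation}\label{eq:amgm}
\sum_{i=1}^rg(t_i)\geq r\log(r-1)=r\,\psi(1/r).
\end{equation}
For $r\geq3$, equality forces $t_i=1/r$ for all $i$.

We apply \eqref{eq:amgm} to the weights of the $|k|$ factors of $x^k$, for each $k\in K$. Together with Lemma \ref{lem:bezout}, Equation \eqref{eq:dual} and Jensen's inequality, this yields
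\begin{equation}\label{eq:chain}
\log\mu(f)\geq\sum_ig(w_i)=\sum_{k\in K}c_k\sum_ik_i\,g(w_i)\geq\sum_{k\in K}c_k|k|\,\psi\Big(\frac1{|k|}\Big)\geq n\,\psi\Big(\frac{\sigma(f)}n\Big).
\end{equation}
\end{proof}

Put $j=\lfloor m\rfloor$, so that $2\leq j\leq d-1$. Define the real number $q\in(0,n]$ and the bound $B(n,d)$ by
$$
\frac qj+\frac{n-q}{j+1}=\frac{n+1}d=\frac nm,\qquad
B(n,d)=e^{n\psi(1/m)}=(j-1)^q\,j^{\,n-q}.
$$
Since $\psi\geq g$, we have $B(n,d)\geq(m-1)^n$.

\begin{thm}\label{thm:main}
Let $n\geq2$ and $d\geq3$.
\begin{enumerate}
\item A hypersurface of degree $d$ in $\PP^n$ with isolated singularities is stable if all its Milnor numbers are less than $B(n,d)$. It is semi-stable if they are all at most $B(n,d)$.
\item Some non-stable hypersurface of degree $d$ has a single singular point, with Milnor number
$$
(j-1)^{\lfloor q\rfloor}j^{\,n-\lfloor q\rfloor}<\frac j{j-1}B(n,d).
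$$
\item We have $\mu(n,d)=B(n,d)$ if and only if $d\leq n+1$ or $n+1$ divides $d$. In the first case $\mu(n,d)=(d-2)^{d-1}(d-1)^{n+1-d}$, and in the second $\mu(n,d)=(m-1)^n$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Propositions \ref{prop:local} and \ref{prop:ineq}, because $\psi$ is strictly decreasing.

For (2), let $a$ have $\lfloor q\rfloor$ entries equal to $j$ and the others equal to $j+1$. Then $X_a$ is non-stable by Lemma \ref{lem:examples}. For $w_i=1/a_i$, the weight one part of the general polynomial $f_a$ has an isolated critical point, since $\sum x_i^{a_i}$ does. So $\mu(f_a)=\prod(a_i-1)$ by Lemma \ref{lem:bezout}.

For (3), we first decide when $q=j(j+1)(n+1)/d-nj$ is an integer. Write $(n+1)t=d+r$ with integers $t\geq1$ and $0\leq r\leq n$. Then $j=d-t$ and
$$
j(j+1)(n+1)\equiv r(t-1)\pmod d,\qquad0\leq r(t-1)<d.
$$
Hence $q\in\ZZ$ exactly when $t=1$ or $r=0$. If $t=1$, that is $d\leq n+1$, then $j=q=d-1$. If $r=0$, then $j=m$ and $q=n$. In both cases (1) and (2) give the stated values.

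Conversely, let $X$ be non-stable with all Milnor numbers at most $B(n,d)$. We must show that $q\in\ZZ$. If $j=2$, then either $d=3$ and $q=2$, or $(n,d)=(2,4)$. The latter is excluded by (1), because $B(2,4)=2^{3/2}$ is not an integer.

Suppose that $j\geq3$, and choose coordinates by Proposition \ref{prop:local}. Then $\sigma(f)=n/m$, and equality holds throughout \eqref{eq:chain}. Equality in Jensen's inequality gives $|k|\in\{j,j+1\}$ for all $k\in K$. Equality in \eqref{eq:amgm} gives $w_i=1/|k|$ whenever $k\in K$ and $k_i>0$. So each $w_i$ is $1/j$ or $1/(j+1)$, and $q$ is the number of indices of the first kind.
\end{proof}

\begin{cor}\label{cor:equality}
Let $d\geq4$, and suppose that $d\leq n+1$ or that $n+1$ divides $d$. Let $X$ have isolated singularities with Milnor numbers at most $\mu(n,d)$. Then $X$ is strictly semi-stable if and only if, in some coordinate system,
$$
f=f_j(x_1,\dots,x_q)+f_{j+1}(x_{q+1},\dots,x_n)+(\text{terms of weight}>1).
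$$
Here $x_1,\dots,x_q$ have weight $1/j$, the other variables have weight $1/(j+1)$, and $f_j$, $f_{j+1}$ are forms of the indicated degrees with isolated critical points. The second form is absent if $q=n$.
\end{cor}

\begin{proof}
Here $j\geq3$, and $X$ is semi-stable by Theorem \ref{thm:main}. If $X$ is non-stable, the last paragraph of that proof gives the weights, and Lemma \ref{lem:bezout} shows that $f_w$ has an isolated critical point. No monomial of weight $1$ mixes the two groups of variables, because $j$ and $j+1$ are coprime. The converse follows from Proposition \ref{prop:local}.
\end{proof}

\begin{ex}
For quintic surfaces $j=3$ and $q=3/5$, so $B(3,5)=27(2/3)^{3/5}>21$. For $a=(3,15/4,5)$ we have $\sum1/a_i=4/5$, and the weight one polynomial $x_1^3+x_2^3x_3+x_3^5$ shows that $\mu(f_a)=22$. Hence $\mu(3,5)=22$, in agreement with \cite[\S4.2]{Gal}.
\end{ex}

\section{The Threshold in the Remaining Degrees}\label{sec:asym}

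In this section $n$ is fixed, and $d\to\infty$ with the fractional part of $d/(n+1)$ equal to a fixed $\rho\neq0$. Since $n^2\equiv1\pmod{n+1}$, we have $nm\equiv\rho\pmod1$. We put
$$
L=m^{1/(n+1)},\qquad M=m^{n(n-1)/(n+1)}=m^{n-2}L^2=(m/L)^{n-1}.
$$
For $b\in\RR^n$ and $\beta\in(0,1]^n$, let $p_v=\#\{i : b_i<b_v\}$ and
$$
R(b,\beta)=\sum_{v\,:\,\beta_v<1}\frac{\beta_v^{\,p_v}(1-\beta_v)^{n-p_v}}{\prod_{i\neq v}|b_i-b_v|},
$$
where a term with zero denominator is $+\infty$. Define
\begin{equation}\label{eq:constant}
c_n(\rho)=\inf\Big\{\frac12\sum b_i^2+R(b,\beta)\ :\ \sum b_i=0,\ \ \sum\beta_i\equiv\rho\!\!\pmod1\Big\}.
\end{equation}

\begin{thm}\label{thm:asym}
We have $0<c_n(\rho)<\infty$ and
$$
\mu(n,d)=(m-1)^n+\big(c_n(\rho)+o(1)\big)M.
$$
In particular, for no $n\geq2$ does $\mu(n,d)$ agree with a quasi-polynomial in $d$ for all large $d$.
\end{thm}

The two terms in \eqref{eq:constant} measure competing effects on the Milnor number of $X_a$. Unequal intercepts $a_i$ increase the product $\prod(a_i-1)$. Nearly equal intercepts cannot all be integers, and then $H_a$ has large corners without lattice points. We begin with the second effect.

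\subsection{The Integer Hull}
Let $P_a$ be the convex hull of $H_a\cap\ZZ^n$, and put $D(a)=n!\vol(H_a\setminus P_a)$. Note that $P_a+\RR^n_{\geq0}=P_a$.

\begin{lemma}\label{lem:hull}
Let $m\to\infty$ along a sequence, and let $a$ vary so that $(a_i-m)/L\to b_i$ in $\RR$ and $a_i\to\beta_i$ in $\RR/\ZZ$, where $\beta\in(0,1]^n$.
\begin{enumerate}
\item We have $\liminf D(a)/M\geq R(b,\beta)$.
\item If $R(b,\beta)<\infty$, and $a_v\in\ZZ$ whenever $\beta_v=1$, then $D(a)/M\to R(b,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell(x)=\sum x_i/a_i$, and let $e_1,\dots,e_n$ be the standard basis. Fix $v$ with $\beta_v<1$. The fractional part $\gamma$ of $a_v$ tends to $\beta_v$. Put $z=a_v(\ell(x)-1)$ and $\varepsilon_i=1-a_v/a_i$. Then $z$ and the $x_i$ with $i\neq v$ are volume-preserving affine coordinates on $\RR^n$, and
$$
\sum_ix_i=a_v+z+\sum_{i\neq v}\varepsilon_ix_i,\qquad\frac mL\,\varepsilon_i\longrightarrow b_i-b_v.
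$$
At a lattice point of $H_a$ we have $z\geq0$, and $z+\sum\varepsilon_ix_i$ is either at least $1-\gamma$ or at most $-\gamma$. In both cases
$$
G_v(x):=\frac{z+\sum\varepsilon_i^+x_i}{1-\gamma}+\frac{\sum\varepsilon_i^-x_i}{\gamma}\geq1.
$$
This is Gomory's cut. It shows that $P_a$ is disjoint from
$$
S_v=\{z\geq0,\ \ x_i\geq0\text{ for }i\neq v,\ \ G_v<1\}.
$$

\textbf{Proof of (1).} Fix $N>0$, and let $S_v(N)$ be the part of $S_v$ where $x_i\leq Nm/L$ for all $i\neq v$. On this set $x_v=m+o(m)$. So for large $m$ the sets $S_v(N)$ are pairwise disjoint and contained in $H_a\setminus P_a$.

Substitute $x_i=(m/L)\xi_i$. By Fatou's lemma, $\liminf\vol(S_v(N))/M$ is at least the volume of
$$
\Big\{z\geq0,\ 0\leq\xi_i\leq N\ :\ \frac{z+\sum(b_i-b_v)^+\xi_i}{1-\beta_v}+\frac{\sum(b_i-b_v)^-\xi_i}{\beta_v}<1\Big\}.
$$
As $N\to\infty$, $n!$ times this volume tends to the $v$-th term of $R(b,\beta)$, whether that term is finite or not. Summing over $v$ proves (1).

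\textbf{Proof of (2).} Now $b_i\neq b_v$ whenever $\beta_v<1$ and $i\neq v$. So the closure of $S_v$ is a simplex of diameter $O(m/L)=o(m)$ at the vertex $a_ve_v$ of $H_a$, and
$$
\sum_vn!\vol(S_v)=\big(R(b,\beta)+o(1)\big)M.
$$
For large $m$ these simplices are disjoint corners of $H_a$. Let $Q=H_a\cap\bigcap_v\{G_v\geq1\}$ be the polyhedron obtained by cutting them off. Its recession cone is $\RR^n_{\geq0}$.

The vertices of $Q$ are of two kinds. The first are the lattice points $\lceil a_i\rceil e_i$, which lie in $P_a$. The second are the points $y$ where a hyperplane $G_v=1$ meets a bounded edge of $H_a$ at $a_ve_v$. Such a point has $\ell(y)=1$ and $|y|\in\ZZ$. It has exactly two non-zero coordinates $y_i$ and $y_k$, both at least a positive constant times $m/L$. We name them so that $a_i<a_k$.

Put $t=\lceil y_i\rceil-y_i$ and $y'=y+t(e_i-e_k)$. Then $y'$ is a lattice point of $H_a$, and $\ell(y')=1+O(L/m^2)$. With $\theta=t|y|/(y_i\lceil a_k\rceil)=O(L/m)$ we have
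$$
y'':=\frac{y'+\theta\lceil a_k\rceil e_k}{1+\theta}=\frac{1+t/y_i}{1+\theta}\,y.
$$
Thus $y''$ lies in $P_a$ and equals $\ell(y'')\,y$. Since $\ell(\lceil a_k\rceil e_k)=1+O(1/m)$, we get $\ell(y'')=1+O(L/m^2)$.

It follows that $(1+\eta)Q\subset P_a$ for some $\eta=O(L/m^2)$. The complement of $Q$ in $\RR_{\geq0}^n$ has volume $O(m^n)$, so
$$
D(a)\leq\sum_vn!\vol(S_v)+O(m^{n-2}L)=\big(R(b,\beta)+o(1)\big)M.
$$
Together with (1), this proves (2).
\end{proof}

\begin{lemma}\label{lem:expansion}
Suppose that $a_i=m+O(L)$ for all $i$ and $\sum1/a_i=n/m$. Then $\sum(a_i-m)\to0$ and
$$
\mu(f_a)=(m-1)^n+\frac12m^{n-2}\sum(a_i-m)^2+D(a)+o(M).
$$
\end{lemma}

\begin{proof}
The hypothesis gives $\sum(a_i-m)=\sum(a_i-m)^2/a_i=O(L^2/m)$. This tends to $0$ because $n\geq2$.

For large $d$ we have $1<a_i\leq d$, so the Newton polyhedron of $f_a$ is $P_a$. It meets every coordinate axis, and $f_a$ has general coefficients. Kouchnirenko's theorem \cite{Kou} then states that
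$$
\mu(f_a)=\sum_{I\subset\{1,\dots,n\}}(-1)^{n-\#I}\,(\#I)!\,\vol\big(\RR^I_{\geq0}\setminus P_a\big),
$$
where the empty set contributes $(-1)^n$. Up to sign, the term of $I$ is $\prod_{i\in I}a_i+D(a_I)$, with $a_I=(a_i)_{i\in I}$. For a proper subset $I$,
$$
0\leq D(a_I)\leq\prod_{i\in I}\lceil a_i\rceil-\prod_{i\in I}a_i=O(m^{n-2}).
$$
Hence $\mu(f_a)=\prod(a_i-1)+D(a)+O(m^{n-2})$.

Finally, expand $g$ at $1/m$. The linear terms cancel because $\sum1/a_i=n/m$, so
\begin{equation}\label{eq:taylor}
\log\frac{\prod(a_i-1)}{(m-1)^n}=\frac12\sum_ig''(\zeta_i)\Big(\frac1{a_i}-\frac1m\Big)^2
\end{equation}
for some $\zeta_i$ between $1/a_i$ and $1/m$. The right side is $(\frac12+o(1))m^{-2}\sum(a_i-m)^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Taking distinct $b_i$ shows that $c_n(\rho)$ is finite. For any $(b,\beta)$ allowed in \eqref{eq:constant}, some $\beta_v$ has distance at least $\delta=\min\{\rho,1-\rho\}/n$ from $\ZZ$. The function to be minimized is then at least $\frac12\|b\|^2+\delta^n(2\|b\|)^{1-n}$, with $\|b\|$ the Euclidean norm. So $c_n(\rho)>0$.

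\textbf{Upper bound.} Take $(b,\beta)$ as in \eqref{eq:constant} with $R(b,\beta)<\infty$, and an index $v$ with $\beta_v<1$. For $i\neq v$ choose $a_i\in\beta_i+\ZZ$ within distance $1$ of $m+Lb_i$. Define $a_v$ by $\sum1/a_i=n/m$. Then $a_v=m+O(L)$, so $\sum a_i-nm\to0$ by Lemma \ref{lem:expansion}. Since $\sum b_i=0$ and $nm\equiv\sum\beta_i\pmod1$, we get $(a_v-m)/L\to b_v$, and $a_v\to\beta_v$ in $\RR/\ZZ$. Lemmas \ref{lem:examples}, \ref{lem:hull}(2) and \ref{lem:expansion} give
$$
\mu(n,d)\leq\mu(f_a)=(m-1)^n+\Big(\frac12\sum b_i^2+R(b,\beta)+o(1)\Big)M.
$$
Now take the infimum over $(b,\beta)$.

\textbf{Lower bound.} For each $d$ choose a non-stable $X$ with isolated singularities whose largest Milnor number is $\mu(n,d)$. By Proposition \ref{prop:local} and Lemma \ref{lem:dual}, its equation $f$ at a suitable singular point has a positive rational admissible vector $w$ with $|w|\leq n/m$. Scale $w$ up so that $|w|=n/m<1$, and put $a_i=1/w_i$. Lemma \ref{lem:bezout} and the upper bound give
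$$
\prod(a_i-1)\leq\mu(n,d)\leq(m-1)^n\big(1+O(L^2/m^2)\big).
$$
For large $m$ we have $g''\geq m^2/(2n^2)$ on $(0,n/m]$. The identity \eqref{eq:taylor} therefore forces $1/a_i-1/m=O(L/m^2)$, that is, $a_i=m+O(L)$. Since $f\in V_a$, upper semi-continuity of the Milnor number gives $\mu(n,d)\geq\mu(f)\geq\mu(f_a)$.

Every sequence of degrees has a subsequence along which $(a_i-m)/L\to b_i$, and $a_i\to\beta_i$ in $\RR/\ZZ$, for some $b\in\RR^n$ and $\beta\in(0,1]^n$. As $\sum a_i-nm\to0$, the pair $(b,\beta)$ satisfies the constraints in \eqref{eq:constant}. Along this subsequence, Lemmas \ref{lem:hull}(1) and \ref{lem:expansion} give
$$
\liminf\frac{\mu(n,d)-(m-1)^n}M\geq\frac12\sum b_i^2+R(b,\beta)\geq c_n(\rho).
$$

The last assertion holds because $n(n-1)/(n+1)=n-2+2/(n+1)$ is not an integer.
\end{proof}

\subsection{Plane Curves and Surfaces}

\begin{prop}\label{prop:constants}
We have $c_2(1/3)=12^{-1/3}$, $c_2(2/3)=48^{-1/3}$ and $c_3(1/4)=1/4$. For $\rho\in\{1/2,3/4\}$,
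$$
c_3(\rho)^2=\frac43\ \inf_{0<y<1,\ 0\leq t\leq1-\rho}\ \frac{1-y+y^2}{1-y}\Big((1-\rho-t)^3+\frac{t^2(1-t)}y\Big).
$$
\end{prop}

Numerically, the last formula gives $c_3(1/2)\approx0.375$ and $c_3(3/4)\approx0.140$.

\begin{proof}
Order the $b_i$ increasingly, and put $S=1-\rho$.

\textbf{Plane curves.} Let $s=1-\beta_1$ and $u=1-\beta_2$. Minimizing over $b$ gives $\frac34(2\Phi)^{2/3}$, where $\Phi=s^2+u(1-u)$. If $s+u=1+S$, then $\Phi>S^2$. If $s+u=S$, then $\Phi=S^2+(1-2S)u$. So the least value of $\Phi$ is $\min\{S^2,S(1-S)\}$, which gives both constants.

\textbf{Surfaces.} Let $(s,t,u)=(1-\beta_1,1-\beta_2,1-\beta_3)$, so that $s+t+u\equiv S\pmod1$. Write $(b_2-b_1,b_3-b_2)$ as a multiple of $(x,y)$ with $x+y=1$. Minimizing over the multiple gives $c_3(\rho)^2=\frac43\inf\Phi$, where
$$
\Phi=As^3+(A+C)\,t^2(1-t)+Cu(1-u)^2,\qquad A=x+\frac1x-1,\quad C=y+\frac1y-1,
$$
with the convention $\infty\cdot0=0$. Note that $A,C\geq1$ and $A+C=A/y\geq3$. Moreover, either $A\leq C$ or $A\geq3/2$.

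We have the following test values:
\begin{align*}
S&=1/4: & (y,s,t,u)&=(0,\,1/4,\,0,\,0), & \Phi&=1/64;\\
S&=1/2: & (y,s,t,u)&=(1/4,\,0.425,\,0.075,\,0), & \Phi&<0.106;\\
S&=3/4: & (y,s,t,u)&=(1,\,0,\,0,\,3/4), & \Phi&=3/64.
\end{align*}
So we may assume $\Phi\leq0.106$. Then $s<0.48$, and $t$ and $u$ are congruent modulo $1$ to numbers $t'\in(-0.04,0.22)$ and $u'\in(-0.44,0.15)$. Hence either $s+t'+u'=S$, or $S=3/4$ and $s+t'+u'=-1/4$.

Suppose that $s+t'+u'=S$. If $t'$ or $u'$ is negative, replace it by $0$ and decrease the positive entries so as to keep the sum. This does not increase $\Phi$, so we may assume $t=t'$ and $u=u'$. For $0<\theta\leq0.7$, the three terms of $\Phi$ are at least $\theta s-\frac{2\theta}3\sqrt{\theta/(3A)}$, $\theta t-\theta^2/9$ and $\theta u$, respectively. Thus
$$
\Phi\geq\theta S-\frac{2\theta}3\sqrt{\frac\theta{3A}}-\frac{\theta^2}9.
$$
For $S=3/4$ and $\theta=0.7$ this exceeds $0.24$. If $A\geq3/2$, it exceeds $0.11$ for $(S,\theta)=(1/2,0.7)$, and it exceeds $0.017$ for $(S,\theta)=(1/4,0.2)$. These bounds lie above the test values, so we may assume $S\leq1/2$ and $A\leq C$. Then
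$$
A\big((s+u)^3-s^3\big)\leq A\big(\tfrac18-(\tfrac12-u)^3\big)\leq Cu(1-u)^2.
$$
So replacing $(s,u)$ by $(s+u,0)$ does not increase $\Phi$. Setting $u=0$ gives the formula for $\rho=1/2$ and $\rho=3/4$.

It remains to treat $S=3/4$ and $s+t'+u'=-1/4$. Here $u'<0$ and $\beta_3=-u'<0.44$. If $\beta_3\geq1/4$, then $\Phi\geq\beta_3^2(1-\beta_3)\geq3/64$. Otherwise $t'<0$, and $\beta_2=-t'$ satisfies $1/4-\beta_3\leq\beta_2<0.04$. The derivative of $\beta^2(1-\beta)$ is at most $1/3$, so
$$
\Phi\geq3\beta_2(1-\beta_2)^2+\frac3{64}-\frac{\beta_2}3\geq\frac3{64}.
$$
Therefore $c_3(1/4)^2=\frac43\cdot\frac3{64}=\frac1{16}$.
\end{proof}

\section{Geometric Genus and Modality}\label{sec:other}

\subsection{The Geometric Genus}
For $n\geq3$, the geometric genus of an isolated singularity $p\in X$ is $p_g=\dim(R^{n-2}\pi_*\mathcal O_Y)_p$, where $\pi\colon Y\to X$ is a resolution. It is upper semi-continuous in families \cite{Elk}. If $f$ has general coefficients and its Newton polyhedron meets every axis, then $p_g$ is the number of points of $\ZZ^n_{>0}$ that are not interior to the polyhedron \cite{MT}. We therefore need a lattice point estimate that depends only on the sum of the weights.

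For $r\geq1$, put $\varphi_r(z)=z(z+1)\cdots(z+r-1)/r!$ for $z\geq0$, and $\varphi_r(z)=0$ for $z<0$. These functions are convex and non-decreasing.

\begin{lemma}\label{lem:lattice}
For $w\in\RR^n_{>0}$ and $y\geq0$, we have
$$
\#\{k\in\ZZ^n_{\geq0} : w\cdot k\leq y\}>\varphi_n\big(ny/|w|\big).
$$
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $w_n$ be the largest entry, and rescale $w$ and $y$ so that the other entries have mean $1$. Put $s=|w|/n\geq1$ and $h=w_n/s=n-(n-1)/s$. Then $0\leq h-1\leq(n-1)(s-1)$.

\textbf{Claim:} $\varphi_{n-1}(sz)\geq\varphi_n(z)-\varphi_n(z-h)$ for all real $z$.

For $z\leq0$ both sides vanish. For $0<z\leq1$ we have $\varphi_n(z)\leq\varphi_{n-1}(z)\leq\varphi_{n-1}(sz)$. For $z>1$, convexity and the identity $\varphi_n(z)-\varphi_n(z-1)=\varphi_{n-1}(z)$ give
\begin{align*}
\varphi_{n-1}(sz)&\geq\varphi_{n-1}(z)+(s-1)\,z\,\varphi_{n-1}'(z),\\
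\varphi_n(z)-\varphi_n(z-h)&\leq\varphi_{n-1}(z)+(s-1)(n-1)\,\varphi_n'(z-1).
\end{align*}
The terms $(z-1)/(z-1+i)$ decrease with $i$, so
$$
\frac{(n-1)\varphi_n'(z-1)}{\varphi_{n-1}(z)}=\frac{n-1}n\sum_{i=0}^{n-1}\frac{z-1}{z-1+i}\leq\sum_{i=0}^{n-2}\frac{z-1}{z-1+i}\leq\sum_{i=0}^{n-2}\frac z{z+i}=\frac{z\varphi_{n-1}'(z)}{\varphi_{n-1}(z)}.
$$
This proves the claim.

Now sort the lattice points by their last coordinate $l$. By induction, their number exceeds $\sum_{l\geq0}\varphi_{n-1}(y-lw_n)$. The claim with $z=y/s-lh$ bounds this from below by a telescoping sum with value $\varphi_n(y/s)$.
\end{proof}

\begin{thm}\label{thm:genus}
Let $n\geq3$ and $d\geq n+2$. A hypersurface of degree $d$ in $\PP^n$ is stable if all its singularities are isolated with $p_g\leq\binom{m-1}n$. Some non-stable hypersurface of degree $d$ has a single singular point, with $p_g=\binom{\lceil m\rceil}n$.
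\end{thm}

\begin{proof}
Let $X$ be non-stable with isolated singularities. By Proposition \ref{prop:local}, Lemma \ref{lem:dual} and scaling, its equation $f$ at some singular point has a positive admissible $w$ with $|w|=n/m<1$. Deform $f$ by a general combination of its own monomials and of high powers of the variables. The new Newton polyhedron lies in $\{w\cdot x\geq1\}$. The two facts recalled above and Lemma \ref{lem:lattice} with $y=1-|w|$ give
$$
p_g\geq\#\{k\in\ZZ^n_{>0} : w\cdot k\leq1\}>\varphi_n(m-n)=\binom{m-1}n.
$$
For the second assertion take $X_a$ with all $a_i=\lceil m\rceil$.
\end{proof}

For example, a normal surface of degree $6$, $7$, $8$ or $9$ is stable if its singularities have genus at most $2$, $5$, $10$ or $17$, respectively.

\subsection{The Modality}
Let $\mathfrak m$ be the maximal ideal at the origin of $\CC^n$, and let coordinate changes act on $\mathfrak m^2/\mathfrak m^N$ for large $N$. The modality of $f$ is the least $r$ such that a neighbourhood of $f$ is covered by finitely many families of orbits with at most $r$ parameters. The orbit of $f$ has codimension $\mu(f)-1$ (see \cite{AGV}). The modality of a form of degree $e$ with an isolated critical point is the dimension of the part of degree $\geq e$ of its Milnor algebra \cite{Gab,GK}.

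\begin{prop}\label{prop:modality}
Fix $n\geq2$. There is a constant $C_n$ such that a hypersurface of degree $d$ in $\PP^n$ is stable if all its singularities are isolated with modality less than $(1-1/n!)m^n-C_nm^{n-1}$. The coefficient $1-1/n!$ cannot be increased.
\end{prop}

\begin{proof}
We may assume that $d$ is large. For a non-stable $X$, take $f$ and a rational $w$ as in the previous proof. The jets for which $w$ is admissible form a linear subspace of $\mathfrak m^2/\mathfrak m^N$ through $f$. Its codimension is $\nu-n-1$, where $\nu=\#\{k\in\ZZ^n_{\geq0} : w\cdot k<1\}$. By Lemma \ref{lem:bezout}, every orbit that meets this subspace near $f$ has codimension at least $\prod(1/w_i-1)-1$. So the modality is at least $\prod(1/w_i-1)-\nu$.

Attaching a unit cube to each lattice point shows that $\nu\leq(1+|w|)^n/(n!\prod w_i)$. We also have $\prod(1-w_i)\geq1-|w|$ and $\prod w_i\leq m^{-n}$. For large $d$ the modality is therefore at least
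$$
m^n\Big(1-\frac nm-\frac{(1+n/m)^n}{n!}\Big)=\Big(1-\frac1{n!}\Big)m^n+O(m^{n-1}).
$$
For sharpness, take $X_a$ with all $a_i=e:=\lceil m\rceil$. Its singularity specializes to its tangent cone. So its modality is at most
$$
(e-1)^n-\binom{e+n-1}n+n=\Big(1-\frac1{n!}\Big)m^n+O(m^{n-1}).
$$
\end{proof}

\section{Stability and Non-Isolated Singularities}\label{sec:nonisolated}

Proposition \ref{prop:local} makes no assumption on the singular locus, so it can be combined with linear sections. Let $\mu^{(r)}(X,p)$ be the Milnor number at $p$, possibly infinite, of the section of $X$ by a general $r$-plane through $p$.

\begin{prop}\label{prop:sections}
Let $X\subset\PP^n$ be any hypersurface of degree $d\geq3$, and let $r\leq n$ be an integer with $rd\geq2(n+1)$. If
$$
\log\mu^{(r)}(X,p)<r\,\psi\Big(\frac{n+1}{rd}\Big)
$$
at every singular point $p$, then $X$ is stable. If the weak inequality holds at every singular point, then $X$ is semi-stable.
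\end{prop}

\begin{proof}
Suppose that $X$ is non-stable. Choose coordinates by Proposition \ref{prop:local}, and a minimizing vector $w$ with $w_1\geq\dots\geq w_n$. On a general $r$-plane through $p_0$, the variables $x_{r+1},\dots,x_n$ are linear forms in $x_1,\dots,x_r$. This substitution does not lower weights. So the restriction $\bar f$ of $f$ satisfies $\sigma(\bar f)\leq\sigma(f)\leq(n+1)/d$, with the last inequality strict if $X$ is unstable. By hypothesis $\bar f$ has an isolated critical point, and Proposition \ref{prop:ineq} in $r$ variables gives a contradiction.
\end{proof}

For instance, a surface of degree $d\geq5$ in $\PP^3$, normal or not, is stable if a general plane section through each singular point has Milnor number less than $(d/2-1)^2$ there.

\end{document}
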